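# When Myerson's Theory Survives Hidden Action: A Dichotomy for Contracts with Private Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Dütting and Talgam-Cohen (EC 2021) introduced contracts for an agent with hidden action and a private cost per unit of effort. Their main open question was whether Myerson's allocation rule is implementable beyond uniform priors. We give the exact answer: it is implementable on every instance if and only if the prior $G$ is *geometrically concave*, meaning that $\log G(c)$ is concave in $\log c$. This covers the exponential, gamma and lognormal distributions.

The same condition governs teams and computation. Suppose that agents can be charged fees. Under geometric concavity, hidden action costs the principal nothing in any team, and contract design reduces to algorithm design: any algorithm for virtual welfare yields an $\varepsilon$-incentive compatible team contract whose revenue matches the algorithm's performance up to $\varepsilon$. For every other prior, hidden action can destroy almost all revenue. Finally, for each fixed prior with a polynomial lower tail, with or without limited liability, the optimal deterministic contract either has a closed form or is APX-hard to compute, and we determine which. Under limited liability, even the uniform prior is hard once rewards are unrestricted.

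## 1 Introduction

A principal who buys effort often knows neither what effort costs the agent nor how much of it he supplies. If only the cost is unknown, Myerson's theory [19] solves her problem: she maximizes virtual welfare. Alon, Dütting and Talgam-Cohen [2] asked how much of this theory remains when the action is hidden too. They showed that monotone allocation rules need not be implementable, but that Myerson's rule is implementable for uniform costs, under a bound on the rewards. They left other distributions as their main open question.

Later answers were negative. In particular, Castiglioni, Chen, Li, Xu and Zuo [7] proved that the optimal contract has no constant-factor approximation, even for regular priors. Their priors, however, are built by the reduction. This leaves open what happens for a given prior, such as the exponential.

**The share function.** We show that one function of the prior decides the matter. Suppose that a unit of observable effort is worth $\rho$ to the principal, and let $p(\rho)$ be the optimal price to offer for it. The agent's *share* is $\alpha(\rho)=p(\rho)/\rho$. Myerson's theory rests on the monotonicity of the price. With hidden action, the monotonicity of the share matters as well (Table 1).

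| Share $\alpha$ | Limited liability | Unlimited liability |
|---|---|---|
| Constant | A linear contract is optimal | A linear contract is optimal |
| Nonincreasing, not constant | APX-hard | An affine menu is optimal |
| Not nonincreasing | APX-hard | APX-hard |

*Table 1: The optimal contract for a fixed prior. The share is considered on the permitted range of rewards per unit of effort. The hardness entries assume a polynomial lower tail.*

### 1.1 Our Results

**Theorem** (Characterization; see Theorems 3.3 and 3.6). *Myerson's rule is implementable on every instance if and only if the prior is geometrically concave. In that case, with unlimited liability, every team yields the same revenue as if actions were observed. For any other prior, there are teams of $N$ agents in which hiding the actions lowers the optimal revenue from $\Omega(N)$ to $e^{-\Omega(N)}$.*

In a team, maximizing virtual welfare may itself be intractable. Our first application shows that incentives add no further computational difficulty.

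**Theorem** (Black-box reduction; see Theorem 4.1). *For geometrically concave priors and unlimited liability, any algorithm can be converted in polynomial time into an $\varepsilon$-Bayesian incentive compatible team contract. Its revenue is at least the algorithm's expected virtual welfare minus $\varepsilon$.*

Our second application completes Table 1.

**Theorem** (Dichotomy; see Theorems 3.3 and 4.2). *Fix a prior with a polynomial lower tail, a bound on the reward per unit of effort, and a liability regime. Either an explicit affine menu attains Myerson's revenue on every instance, or the optimal deterministic contract is NP-hard to approximate within some constant factor.*

For example, take uniform costs on $(0,1)$ and limited liability. A linear contract is optimal if the reward per unit of effort is below $2$. Under any larger bound the problem is APX-hard.

The dichotomy also answers a question of [7]. They show that unlimited liability and a full-rank outcome matrix together restore tractability, and ask whether either does so alone. Among priors with a polynomial lower tail, unlimited liability does so exactly for the geometrically concave ones, and full rank does so for none (assuming P $\ne$ NP).

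### 1.2 Related Work

Implementing a screening solution by a menu of affine contracts is a classical idea of Laffont and Tirole [15] and McAfee and McMillan [16]; see also [6]. McAfee and McMillan [17] extend it to smooth teams under a complementarity condition. Shares equal to the ratio of cost to virtual cost appear in work on delegation [18], and an analogous weighting is used in dynamic auctions [14]. The sufficiency halves of Theorems 3.3 and 3.6 are versions of this idea for arbitrary finite technologies. The new contributions are the converses, the black-box reduction and the dichotomy.

Alon, Dütting, Li and Talgam-Cohen [1] observe that Myerson's rule can fail to be implementable, and give approximation guarantees for linear contracts. Castro-Pires, Chade and Swinkels [9] give conditions under which the two incentive problems can be solved separately. Bernasconi, Castiglioni and Celli [4] give an additive PTAS for a single contract with bounded rewards. This is consistent with our multiplicative hardness, whose instances have exponentially large rewards. Our construction uses geometrically separated scales, as in [7], and independent sets, as in [8]. With finitely many types, randomized contracts can be approximated efficiently [8]. Bollini, Castiglioni and Marchesi [5] obtain a Myerson-style theorem for assigning one task when effort is binary.

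Black-box reductions without hidden actions begin with Hartline and Lucier [13]. We use the distribution-preserving matchings of Bei and Huang [10] and Hartline, Kleinberg and Malekian [12]; see [11] for exact incentive compatibility. Those reductions treat each agent independently. We cannot do so, because correcting one agent's action changes the incentives of all the others.

## 2 Model

### 2.1 Instances and Contracts

The agent's type $c$ is drawn from a distribution $G$ on $C=(0,\bar c)$, where $\bar c\le\infty$. The density $g$ is continuous and positive on $C$. Action $a$ requires effort $\gamma_a$, costs the agent $c\gamma_a$, and induces a distribution $F_a$ over finitely many outcomes. Outcomes carry nonnegative rewards, and $R_a$ is the expected reward of $a$. There are finitely many actions. As in [2], action $0$ has zero effort and reward and is identified by a null outcome, and all other actions have positive effort.

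An instance is *$\bar\rho$-bounded* if $R_a<\bar\rho\gamma_a$ for all $a\ne0$. The value $\bar\rho=\infty$ imposes no restriction. The theorem of [2] for uniform costs assumes $\bar\rho=\bar c$.

A *contract* maps a reported type to a recommended action and a vector of payments, one per outcome. A *randomized* contract draws this pair from a lottery. A contract is *incentive compatible* (IC) if no type gains by misreporting, disobeying, or both. An allocation rule is *implementable* if it is the recommendation rule of an IC contract.

Let $U(c)$ be the agent's expected utility. Under *limited liability* all payments are nonnegative. Under *unlimited liability* we require only individual rationality (IR), that is, $U\ge0$. The principal's *revenue* is her expected reward minus her expected payment. When we speak of revenue, contracts are IC and IR.

### 2.2 Myerson's Benchmark

The virtual cost is $\varphi(c)=c+G(c)/g(c)$, and $\bar\varphi$ is its ironed version. For $\rho>0$, let
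$$\Pi(\rho)=\max_{z\ge0}\,(\rho-z)G(z).$$
Let $p(\rho)$ be the largest maximizer, and put $\alpha(\rho)=p(\rho)/\rho\in(0,1)$. The function $p$ is nondecreasing and right-continuous. We call its continuity points *generic*; there the maximizer is unique.

We use the procurement form of two standard facts [19].

- **(M1)** In an IC and IR contract, the expected effort $e(c)$ is nonincreasing, and $U(c)=u+\int_c^{\bar c}e(z)\,dz$ with $u\ge0$. The expected payment is at least $u+\mathbb E[\bar\varphi(c)e(c)]$. This holds even if actions are observed, and the formula for differences of $U$ needs only IC.
- **(M2)** We have $\bar\varphi(c)\le\rho$ if and only if $c\le p(\rho)$, and $\Pi(\rho)=\mathbb E[(\rho-\bar\varphi(c))^+]$. For generic $\rho$, $\Pr[\bar\varphi(c)=\rho]=0$.

Thus no contract earns more than
$$\mathrm{MYE}=\mathbb E\big[\max_a\,(R_a-\bar\varphi(c)\gamma_a)\big].$$

Let $(\gamma^i,R^i)$, $i=0,1,\dots$, be the vertices of the increasing part of the upper concave hull of the points $(\gamma_a,R_a)$. Write $\Delta_i=\gamma^i-\gamma^{i-1}$, and let $\rho_1>\rho_2>\cdots>0$ be the slopes. *Myerson's rule* $x^*$ assigns to type $c$ the last vertex $i$ with $c\le p(\rho_i)$, or vertex $0$ if there is none. We have $\mathrm{MYE}=\sum_i\Delta_i\Pi(\rho_i)$.

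### 2.3 An Example

Let $G(c)=(c+c^2)/2$ on $(0,1)$. This prior is regular, since $\varphi(c)=(2c+3c^2)/(1+2c)$ is increasing. Three actions have efforts $1,2,3$ and marginal rewards $1,\frac78,\frac{11}{24}$, and each ends in success or failure.

Myerson's prices for the second and third units of effort are $\frac12$ and $\frac14$. To make types just below $\frac12$ supply the second unit, a contract must pay them a fraction of about $\frac47$ of the marginal reward, or more. That contract then pays at least about $\frac47\cdot\frac{11}{24}>\frac14$ for the third unit. A type just above $\frac14$ therefore gains by overstating his cost and working more than he is told.

### 2.4 Teams

A *team* has $N$ agents with independent types $c_i\sim G_i$. The principal takes a decision $d$ from a finite set, for example whom to hire. Agent $i$ then takes a hidden action $a_i$ from a finite set $A_i(d)$, which contains a zero-effort action. An outcome is drawn as an arbitrary random function of $(d,a)$. Its net reward $r$ is a real number with mean $R(d,a)$.

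A *mechanism* collects reports, draws a decision and private recommendations, and pays as a function of everything it observes [20]. It is *Bayesian IC* (BIC) if no type gains in expectation by misreporting, disobeying, or both, when the others are truthful and obedient. It is *$\varepsilon$-BIC* if the gain is at most $\varepsilon$. It is *ex post IC* if there is no gain for any fixed types of the others.

Liability is unlimited in all our results on teams. By (M1), no BIC and IR mechanism earns more than
$$\mathrm{MYE}=\mathbb E\Big[\max_{d,a}\Big(R(d,a)-\sum_i\bar\varphi_i(c_i)\gamma_{a_i}\Big)\Big].$$

## 3 Characterization of Priors

### 3.1 Properties of the Share Function

**Definition 3.1.** A prior $G$ is *geometrically concave* if $\log G(c)$ is concave in $\log c$, or equivalently, if $\varphi(c)/c$ is nondecreasing. A pair $(G,\bar\rho)$ is *aligned* for unlimited liability if $\alpha$ is nonincreasing on $(0,\bar\rho)$. It is *aligned* for limited liability if $\alpha$ is constant on $(0,\bar\rho)$.

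Geometric concavity holds whenever $\log c$ has a log-concave density. This includes the uniform, exponential, gamma, Weibull, half-normal and lognormal distributions. It fails for the prior of Section 2.3.

**Lemma 3.2.** *The share $\alpha$ is nonincreasing on $(0,\infty)$ if and only if $G$ is geometrically concave. It is never constant on $(0,\infty)$.*

The proof is in Appendix A. For $G(c)=c^k$ on $(0,1)$, we have $\alpha(\rho)=\min\{k/(k+1),\,1/\rho\}$. This prior is therefore aligned for limited liability exactly when $\bar\rho\le1+1/k$.

### 3.2 Characterization for a Single Agent

**Theorem 3.3.** *Fix $G$, $\bar\rho$ and a liability regime.*

1. *If $(G,\bar\rho)$ is aligned, then on every $\bar\rho$-bounded instance the menu*
$$t^i(r)=P_i+\alpha(\rho_i)(r-R^i),\qquad P_i=\sum_{j\le i}\Delta_jp(\rho_j),\qquad i\ge1,$$
*implements $x^*$ and earns $\mathrm{MYE}$.*
2. *Otherwise there is a $\bar\rho$-bounded instance, with at most four actions and three outcomes, on which no contract earns $\mathrm{MYE}$, even with randomization. If $\alpha$ is not nonincreasing on $(0,\bar\rho)$, then $x^*$ is not implementable on that instance.*

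*Proof.* (1) Let $\Psi$ be the piecewise linear function through the points $(R^i,P_i)$, where $P_0=0$. Its slopes $\alpha(\rho_i)$ are positive and nondecreasing in $i$. So $\Psi$ is convex and increasing, and $t^i$ extends its $i$th piece. The best expected payment that the menu offers for action $a$ is therefore $\Psi(R_a)$.

Let $P$ be the piecewise linear function through the points $(\gamma^i,P_i)$, extended as a constant. Since $(\gamma_a,R_a)$ lies on or below the hull, $\Psi(R_a)\le P(\gamma_a)$, with equality at the vertices. The function $P$ is concave with slopes $p(\rho_i)$, so $x^*(c)$ maximizes $P(\gamma)-c\gamma$. Hence $x^*$ is implemented, with $U\ge0$ and revenue $\sum_i\Delta_i\Pi(\rho_i)$. If $\alpha$ is constant, every $t^i$ equals the nonnegative contract $\alpha r$.

(2) Suppose first that $\alpha$ is not nonincreasing. By right-continuity there are generic $\bar\rho>\rho_1>\rho_2>\rho_3$ with $\alpha(\rho_2)>\alpha(\rho_3)$. Give action $a\in\{1,2,3\}$ effort $a$ and expected reward $\rho_1+\dots+\rho_a$, generated by a success outcome and a zero-reward failure outcome.

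Put $p_a=p(\rho_a)$. Let $y_a(c)$ be the probability that type $c$ is recommended action $a$ or higher, so that $e=\sum_ay_a$. Myerson's rule is $y^*_a=\mathbf 1\{c\le p_a\}$. By (M1) and (M2),
$$\mathrm{MYE}-\text{revenue}\ \ge\ u+\mathbb E\sum_a|\rho_a-\bar\varphi|\,|y_a-y_a^*|.\tag{1}$$
So earning $\mathrm{MYE}$ requires $u=0$ and $y=y^*$ almost everywhere.

Let $\kappa=\rho_3/\rho_2$, so that $p_3<\kappa p_2$. Fix $c_0\in(p_3,\kappa p_2)$ and a nondegenerate closed interval $J\subset(c_0/\kappa,p_2)$. Consider a report $b\in J$, and condition on the recommendation being action 2. On actions $1,2,3$, the expected payment is an affine function of the expected reward. Its slope is at least $b/\rho_2$, or type $b$ would prefer action 1.

Type $c_0$ can report $b$ and take action 3 whenever action 2 is recommended. Each such switch gains him at least $\kappa b-c_0>0$. Thus IC gives
$$U(c_0)\ge U(b)+(b-c_0)e(b)+(\kappa b-c_0)(y_2(b)-y_3(b)),$$
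which by (M1) is
$$\int_{c_0}^b\big(e(z)-e(b)\big)\,dz-(\kappa b-c_0)\big(y_2(b)-y_3(b)\big)\ \ge\ 0.\tag{2}$$
Under $y^*$, all types in $[c_0,b]$ take action 2, so the left side is negative for every $b\in J$. Hence no IC contract has $y=y^*$ almost everywhere.

It remains to treat limited liability when $\alpha$ is nonincreasing but not constant. Choose generic $\bar\rho>\rho_1>\rho_2$ with $\alpha(\rho_1)<\alpha(\rho_2)$, and use only actions $0,1,2$ above. When type $b$ is recommended action 2, the slope is again at least $b/\rho_2$, and the payment on failure is nonnegative. His utility is then at least $b(\rho_1+\rho_2)/\rho_2-2b$.

If the contract earns $\mathrm{MYE}$, then (1) and (M1) give $U(b)=p_1+p_2-2b$ for $b<p_2$. Letting $b\uparrow p_2$ yields $p_1\ge p_2\rho_1/\rho_2$, a contradiction. ∎

Adding a constant makes the finite menu of part (1) nonnegative without changing incentives. With Lemma 3.2, this answers the question of [2].

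**Corollary 3.4.** *Under either liability regime, $x^*$ is implementable on every instance if and only if $G$ is geometrically concave.*

### 3.3 Characterization for Teams

The next lemma bounds the gain from misreporting and disobeying together. It also drives the reduction in Section 4.1.

**Lemma 3.5.** *Let $G$ be geometrically concave. Let $V:[0,\infty)\to\mathbb R$ be convex, piecewise linear and eventually constant, with right derivative $-h$. Put $U(c)=\int_c^{\bar c}h(\varphi(z))\,dz$. Then for all $b,c\in C$, with $s=b/\varphi(b)$,*
$$U(b)+s\big[V(c/s)-V(b/s)\big]\le U(c).$$
*Moreover, $\mathbb E[U(c)]=\mathbb E[(\varphi(c)-c)\,h(\varphi(c))]$.*

*Proof.* We have $s[V(c/s)-V(b/s)]=\int_c^bh(z/s)\,dz$. Geometric concavity gives $z/s\ge\varphi(z)$ for $z\le b$, and $z/s\le\varphi(z)$ for $z\ge b$. Since $h$ is nonincreasing, in both cases the signed integral is at most $\int_c^bh(\varphi(z))\,dz=U(c)-U(b)$. The last claim follows from Fubini's theorem and $(\varphi-c)g=G$. ∎

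**Theorem 3.6.**

1. *If all priors are geometrically concave, every team has a deterministic, ex post IC and IR mechanism that earns $\mathrm{MYE}$. Its payments depend on the outcome only through $r$.*
2. *If $G$ is not geometrically concave, there are teams of $N$ agents with prior $G$ such that $\mathrm{MYE}=\Omega(N)$, while every randomized BIC and IR mechanism earns at most $e^{-\Omega(N)}$.*

*Proof.* (1) Here $\varphi_i$ is strictly increasing, so $\bar\varphi_i=\varphi_i$. On reports $b$, choose $(d,a)$ to maximize virtual welfare. Fix agent $i$ and the other reports, and define
$$V(v)=\max_{d,a}\Big(R(d,a)-\sum_{j\ne i}\varphi_j(b_j)\gamma_{a_j}-v\gamma_{a_i}\Big).$$
This function satisfies the hypotheses of Lemma 3.5; let $h$ and $U$ be as there. With $s=b_i/\varphi_i(b_i)$, pay agent $i$
$$s\,\big(r-R(d,a)\big)+b_i\gamma_{a_i}+U(b_i).\tag{3}$$

A truthful and obedient type $c$ gets $U(c)\ge0$. If he reports $b_i$ and takes action $a_i'$, he gets
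$$U(b_i)+s\Big[\Big(R(d,a_i',a_{-i})-\frac cs\gamma_{a_i'}\Big)-\Big(R(d,a)-\frac{b_i}s\gamma_{a_i}\Big)\Big].\tag{4}$$
The chosen pair $(d,a)$ attains $V(b_i/s)$. So the bracket is at most $V(c/s)-V(b_i/s)$, and (4) is at most $U(c)$ by the lemma.

The recommended effort equals $h(\varphi_i(c))$ for all but finitely many $c$. By the lemma, the expected payment is $\mathbb E[\varphi_i(c_i)\gamma_{a_i}]$, so the revenue is $\mathrm{MYE}$.

(2) Take the four-action instance from Theorem 3.3, with benchmark $\mathrm{MYE}_1$. Average (2) over $b\in J$. Since $g$ is bounded below on compact subsets of $C$, the result has the form
$$\mathbb E\Big[\sum_a\beta_a(c)y_a(c)\Big]\ge0$$
for fixed bounded functions $\beta_a$. The left side is negative at $y^*$. Define
$$B_\mu(c)=\sum_a\big(\rho_a-\bar\varphi(c)+\mu\beta_a(c)\big)^+ .$$
We have $\mathbb E[B_0]=\mathrm{MYE}_1$. By genericity and dominated convergence, the derivative of $\mathbb E[B_\mu]$ at $\mu=0$ is $\mathbb E[\sum_a\beta_ay_a^*]<0$. So we can fix $\mu>0$ and $\theta$ with $\mathbb E[B_\mu]<\theta<\mathrm{MYE}_1$.

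The principal may cancel or launch a project. If she cancels, only null actions are available and the reward is zero. If she launches, each agent faces an independent copy of the instance, and the net reward is the sum of their rewards minus $N\theta$. Then $\mathrm{MYE}\ge N(\mathrm{MYE}_1-\theta)$.

In any BIC mechanism, each agent's interim recommendation probabilities satisfy (2), by the same argument. They are also at most his interim probability of a launch. Adding $\mu$ times each agent's averaged inequality to the bound from (M1) gives
$$\text{revenue}\le\mathbb E\Big[\mathbf 1_{\rm launch}\Big(\sum_iB_\mu(c_i)-N\theta\Big)\Big]\le\mathbb E\Big[\Big(\sum_iB_\mu(c_i)-N\theta\Big)^+\Big].$$
Since $B_\mu$ is bounded, this is $e^{-\Omega(N)}$ by Hoeffding's inequality. ∎

## 4 Applying the Characterization

### 4.1 A Black-Box Reduction from Contracts to Algorithms

Consider a team with no decision $d$. Each agent has an explicit list of at most $n$ actions, and $R(a)$ is given by a value oracle. Expected rewards, efforts and virtual costs lie in $[0,1]$. We can evaluate each $G_i$ and $\varphi_i$ and their inverses.

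An *algorithm* $\mathcal A$ is any map, possibly randomized, from vectors of virtual costs to action profiles. Its performance is
$$\mathrm{ALG}=\mathbb E\Big[R(a)-\sum_i\varphi_i(c_i)\gamma_{a_i}\Big],\qquad a=\mathcal A\big(\varphi_1(c_1),\dots,\varphi_N(c_N)\big).$$

**Theorem 4.1.** *Suppose that the priors are geometrically concave. Using $\mathrm{poly}(N,n,1/\varepsilon)$ time and oracle calls, we can construct a mechanism that, with probability at least $1-\varepsilon$ over the construction, is $\varepsilon$-BIC and IR and earns at least $\mathrm{ALG}-\varepsilon$. The mechanism runs in polynomial time and calls $\mathcal A$ once.*

The idea is to let each agent's rule alter both his input to $\mathcal A$ and his part of its output, while preserving the distribution of his input. Virtual welfare is then a potential function for these rules. At a local optimum, LP duality supplies the convex function that Lemma 3.5 needs.

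*Proof.* Let $1/\delta$ be an integer, to be chosen later.

**Local rules.** Divide $(0,1]$ into the cells $((j-1)\delta,j\delta]$. An agent who reports $b$ receives a *label* $j$. With probability $1-\delta$ it is the cell containing $\varphi_i(b)$, and otherwise it is uniformly random. Under truthful reports, the label has a distribution $\nu$ with $\nu_j\ge\delta^2$. We omit the agent's index where possible.

A *local rule* consists of a joint distribution $\pi(j,\ell)$ with both marginals equal to $\nu$, and a map $f(j,\ell,a)$ to actions. Given one rule per agent, the mechanism proceeds as follows.

1. For each agent, draw a surrogate cell $\ell\sim\pi(\cdot\mid j)$.
2. Draw a virtual cost from his prior conditioned on cell $\ell$, using $\ell\delta$ if that cell has probability zero.
3. Run $\mathcal A$ on these virtual costs, obtaining a profile $a$.
4. Privately recommend $\tilde a_i=f(j,\ell,a_i)$ to agent $i$.

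Define the potential
$$\Phi=\mathbb E\Big[R(\tilde a)-\sum_ij_i\delta\,\gamma_{\tilde a_i}\Big]\in[-N,1].$$
We start with the identity rules, for which $\Phi\ge\mathrm{ALG}-O(N^2\delta)$.

**Improving one rule.** For agent $i$, let
$$q(\ell,a)=\Pr[a_i=a\mid\ell_i=\ell],\qquad Q(\ell,a,a')=\mathbb E\big[\mathbf 1\{a_i=a\}R(a',\tilde a_{-i})\mid\ell_i=\ell\big].$$
Changing his rule leaves the distribution of $\ell_i$ unchanged. It therefore does not affect $q$, $Q$, or the other agents' cost terms in $\Phi$. Up to a constant, $\Phi$ equals
$$\sum_{j,\ell}\pi(j,\ell)\sum_a\Big(Q\big(\ell,a,f(j,\ell,a)\big)-j\delta\,q(\ell,a)\,\gamma_{f(j,\ell,a)}\Big).\tag{5}$$

In each round, compute fresh empirical estimates $\hat q,\hat Q$ for all agents, with entrywise error at most $\delta^3/(8n)$. They estimate (5) within $\delta^3/4$ for every rule. Put
$$\hat w_\ell(v)=\sum_a\max_{a'}\big(\hat Q(\ell,a,a')-v\,\hat q(\ell,a)\gamma_{a'}\big).$$
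Maximizing the estimate of (5) is the transportation problem $\max_\pi\sum_{j,\ell}\pi(j,\ell)\hat w_\ell(j\delta)$.

If some agent's estimate can be raised by more than $\delta^3$, switch that agent to his maximizing rule and start a new round. Each switch raises $\Phi$ by at least $\delta^3/2$, so we stop after $O(N/\delta^3)$ rounds. By Hoeffding's inequality, polynomially many samples make all estimates accurate with probability at least $1-\varepsilon$.

**Duality.** Fix an agent at termination. LP duality gives numbers $\lambda_\ell$ such that the optimum of his transportation problem is $\sum_j\nu_jV(j\delta)+\sum_\ell\nu_\ell\lambda_\ell$, where
$$V(v)=\max_\ell\big(\hat w_\ell(v)-\lambda_\ell\big).$$
This function is convex, piecewise linear and eventually constant, with slopes in $[-1,0]$.

Condition on label $j$, and let $\bar\lambda_j=\sum_\ell\pi(\ell\mid j)\lambda_\ell$. The recommendation is determined by $(j,\ell,a_i)$. So any way of responding to it, with expected reward $R'$ and expected effort $e'$, satisfies
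$$R'-\bar\lambda_j-ve'\le V(v)+\delta\qquad\text{for } 0\le v\le2.\tag{6}$$

Let $R_j$ and $e_j$ be the expected reward and effort under obedience, and let $\hat R_j,\hat e_j$ be their estimates. The numbers $V(j\delta)-(\hat R_j-\bar\lambda_j-j\delta\hat e_j)$ are nonnegative. By the stopping rule, and because the second marginal of $\pi$ is $\nu$, their $\nu$-average is at most $\delta^3$. Since $\nu_j\ge\delta^2$, each is at most $\delta$. Allowing for the estimation error and the width of a cell,
$$R_j-\bar\lambda_j-ve_j\ge V(v)-3\delta\qquad\text{for $v$ in cell $j$}.\tag{7}$$

**Incentives.** Obtain $h$ and $U$ from $V$ as in Lemma 3.5. The function $U$ is computed from $\varphi^{-1}$ and the polynomially many breakpoints of $V$. Pay according to (3), with $\tilde a$ in place of $a$. A truthful and obedient type $c$ gets exactly $U(c)\ge0$.

If he reports $b$ and responds arbitrarily, he gets the expectation of (4). Both $b/s$ and $c/s$ are at most $1$, because $c/s\le\varphi(\max\{b,c\})$. When his label is the cell of $\varphi(b)$, inequalities (6) and (7) bound the expected bracket by $V(c/s)-V(b/s)+4\delta$. With the remaining probability $\delta$, it is at most $2$.

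Overall, the expected bracket is at most $V(c/s)-V(b/s)+7\delta$. By Lemma 3.5, his utility is at most $U(c)+7\delta$.

**Revenue.** Let $e(c)$ be the expected effort of type $c$, and write $\varphi=\varphi(c)$. By Lemma 3.5, the expected payment is
$$\mathbb E[\varphi\,e(c)]+\mathbb E\big[(\varphi-c)(h(\varphi)-e(c))\big].\tag{8}$$
Put $x=\sqrt\delta$, and let $j$ be the cell of $\varphi$. Inequality (6) at $\varphi+x$ and inequality (7) at $\varphi$ give
$$V(\varphi+x)-V(\varphi)\ge-xe_j-4\delta.$$
By convexity, $h(\varphi+x)\le e_j+4x\le e(c)+5x$. The second term of (8) is therefore at most
$$5x+\int_CG(c)\big(h(\varphi(c))-h(\varphi(c)+x)\big)\,dc.$$

Since $\varphi(c)/c$ is nondecreasing and at least $1$, we have $\varphi(c')-\varphi(c)\ge c'-c$ for $c'>c$. Each jump of $h$ thus contributes to the integrand only on an interval of length at most $x$. The jumps sum to at most $1$, so the integral is at most $x$.

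The virtual welfare of the mechanism is at least $\Phi-N\delta$. Its revenue is therefore at least $\mathrm{ALG}-O(N^2\delta+N\sqrt\delta)$. Take $\delta$ to be a small multiple of $(\varepsilon/N)^2$. ∎

For example, suppose that the reward is a monotone submodular function of the set of actions taken. We can take $\mathcal A$ to be the algorithm of [21] for a submodular plus a linear function over a matroid. The resulting revenue is at least $1-1/e$ times the optimal mechanism's expected reward, minus that mechanism's expected payment, minus $O(\varepsilon)$.

### 4.2 Hardness for Priors That Are Not Aligned

A prior has a *polynomial lower tail* if there are positive rationals $k,A_0,A_1$ with
$$A_0c^k\le G(c)\le A_1c^k\qquad\text{for all small }c.$$
This holds whenever the density is bounded and bounded away from zero near $0$.

**Theorem 4.2.** *Fix a prior $G$ with a polynomial lower tail, a bound $\bar\rho$, and a liability regime for which $(G,\bar\rho)$ is not aligned. There is $\varepsilon>0$ such that, on $\bar\rho$-bounded instances, it is NP-hard to approximate the optimal revenue of a deterministic contract within a factor $1-\varepsilon$. It is also NP-hard to find a finite menu with that guarantee.*

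*The same holds if the principal must offer a single payment vector. Under limited liability, it holds even when $F$ has full row rank.*

The prior is not part of the input. The idea is that two misaligned shares force the principal to pay for a worthless signal. Agents with very low costs can exploit this payment, and steering them away from it encodes an independent set problem.

We first describe deterministic contracts in terms of prices. Group the actions of positive effort into *levels* of equal effort $\gamma^i$, with increments $\Delta_i$. Give level $i$ a *nominal reward* $R^i=\sum_{j\le i}\Delta_j\rho_j$ that is at least the reward of each of its actions.

**Lemma 4.3.** *Every deterministic IC and IR contract has nonincreasing thresholds $z_i\in[0,\bar c]$ and a number $u\ge0$ with the following properties.*

1. *Types in $(z_{i+1},z_i)$ take an action at level $i$ and are paid $P_i=u+\sum_{j\le i}\Delta_jz_j$ in expectation.*
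2. *No payment vector of the contract pays more than $P_i$ in expectation for an action at level $i$.*
3. *The revenue is $-u+\sum_i\Delta_i(\rho_i-z_i)G(z_i)-\mathrm{Loss}$, where $\mathrm{Loss}\ge0$ is the expected nominal reward minus the expected reward.*

*Proof.* Let $z_i$ be the supremum of the types with effort at least $\gamma^i$, or $0$ if there are none. It is finite by IR. By (M1), $U(c)=u+\sum_j\Delta_j(z_j-c)^+$, which gives the first and third claims. By IC, any payment for level $i$ is at most $U(c)+c\gamma^i$ for every $c$. Letting $c\to z_i$ gives the second claim. ∎

*Proof of Theorem 4.2.* For every constant factor there is a degree bound $d$ such that approximating the independence number within that factor is NP-hard on graphs of maximum degree $d$ [3]. Put
$$\kappa_0=A_02^{-k-1},\qquad\kappa_1=4A_1^2/A_0,$$
and fix $d$ for the factor $4\kappa_1/\kappa_0$.

Take such a graph, with independence number $\iota$. Let $M$ be its number of vertices plus its number of edges, so that $M\le(d+1)^2\iota$. We may assume that $M$ is large.

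**Constants.** Choose generic $\bar\rho>\rho_1^\circ>\rho_2^\circ$ with different shares. Under unlimited liability, choose them with $\alpha(\rho_1^\circ)>\alpha(\rho_2^\circ)$.

Fix a small rational $\eta>0$. Constants in $O(\eta)$ depend only on $G,\rho_1^\circ,\rho_2^\circ$. The notation $o(1)$ refers to $M\to\infty$ with all constants fixed, and is uniform over levels.

Because the optimal prices are unique, there is $\tau\in(0,1)$ such that every $3\tau$-optimal price for $\rho_j^\circ$ is within $\eta/2$ of $p(\rho_j^\circ)$. Fix a rational $0<w_0\le\eta\tau/(A_1+1)$. Choose rationals $\rho_j$ and $p_j$, with $\bar c>p_1\ge p_2$, so close to $\rho_j^\circ$ and $p(\rho_j^\circ)$ that:

- $p_j$ is an $\eta w_0$-optimal price for $\rho_j$;
- every $\tau$-optimal price for $\rho_j$ is within $\eta$ of $p_j$.

Put $\Pi_0=\Pi(\rho_1)+\Pi(\rho_2)$ and $w=w_0/M$.

**Levels.** Levels $0,1,2$ have efforts $\eta,1,2$ and slopes $\rho_1,\rho_1,\rho_2$. Thus $R^1=\rho_1$ and $R^2=\rho_1+\rho_2$.

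Put $Q_1=p_1$ and $Q_2=p_1+p_2$. Let $H\in\{1,2\}$ have the larger ratio $Q_H/R^H$, and let $L$ be the other index. Then
$$D=Q_H-Q_LR^H/R^L$$
is bounded below by a positive constant independent of $\eta$. Under unlimited liability, $H=1$.

Levels $3,\dots,M+2$ correspond first to the edges and then to the vertices. Let $K=2^{k'M}$, where $k'$ is the denominator of $k$. For these levels set
$$\rho_i=K^{-i},\qquad\Delta_i=w\rho_i^{-k-1}.$$
Then $R^i-R^{i-1}=w\rho_i^{-k}$ and $R^{i-1}=o(R^i/M)$. Writing $z_i=s_i\rho_i$, the revenue term of level $i\ge3$ is
$$w(1-s_i)\,G(s_i\rho_i)\,\rho_i^{-k}\ \le\ A_1w(1-s_i)^+ .\tag{9}$$

**Actions.** Besides the null outcome, there are outcomes *failure* and *signal*, with reward $0$. There are also an outcome *success* and one outcome per vertex, each with reward $\Lambda$.

We describe an action by weights on outcomes. Its probabilities are its weights divided by $\Lambda$, and the remaining probability goes to failure. We take $\Lambda$ larger than the total weight of any action.

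- Level $0$ has one action, which always fails.
- Level $i\in\{1,2\}$ has one action, with weight $R^i$ on success. The action at level $H$ also has weight $1$ on the signal.
- The level $i$ of an edge has two *honest* actions, each with weight $R^i$ on one endpoint of the edge.
- The level $i$ of an edge also has a *gaming* action. Its weights are $b_i$ times those of action $H$, plus $\omega_i$ on the signal, where
$$b_i=\frac{R^i}{2R^H}\ge1,\qquad\omega_i=\frac{R^i-b_iQ_H}{D}>0.$$
Its expected reward is $R^i/2$.
- The level $i$ of a vertex has one action, with weight $R^i$ on that vertex.

The instance has polynomial size. It is $\bar\rho$-bounded because all slopes are at most $\rho_1$.

**Completeness.** Let $I$ be a maximum independent set. Offer a single nonnegative payment vector. It pays $\Lambda Q_L/R^L$ on success, $\Lambda D$ on the signal, $\Lambda/2$ on each vertex of $I$, $\Lambda$ on each other vertex, and zero elsewhere.

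Levels $1$ and $2$ are then paid $Q_1$ and $Q_2$. At an edge level the best payment is $R^i$. It is attained by an honest action, which we recommend, because one endpoint lies outside $I$. A vertex level is paid $R^i/2$ if the vertex is in $I$, and $R^i$ otherwise.

Omitting level $0$, these payments are concave in effort, so their slopes are the thresholds. We get $z_0=z_1=p_1$ and $z_2=p_2$. Also, $s_i=\frac12+o(1)$ at the vertices of $I$, and $s_i=1+o(1)$ at the other levels $i\ge3$. Since $u=\mathrm{Loss}=0$, the optimal revenue satisfies
$$\mathrm{OPT}\ge\Pi_0+w\big(\kappa_0\iota-O(\eta)M\big).\tag{10}$$

**Soundness.** Consider any contract with revenue at least $\Pi_0-w_0$, which is positive for small $\eta$.

*Step 1: the thresholds.* By (9), the levels $i\ge3$ contribute at most $A_1w_0$. So $u$ and the shortfalls of levels $0,1,2$ from their optimal terms sum to at most $\eta\tau$. These levels have increments at least $\eta$, so each of their thresholds is a $\tau$-optimal price. Hence
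$$P_0=O(\eta),\qquad P_1=Q_1\pm O(\eta),\qquad P_2=Q_2\pm O(\eta).$$
By Lemma 4.3(2) at level $0$, every payment vector pays at most $O(\eta)$ on failure.

The revenue is positive, so no term (9) is below $-(\Pi_0+A_1w_0)$. This forces $s_i=O(M)$. Consequently, for $i\ge3$,
$$P_i=(s_i+o(1))R^i,\qquad z_{i+1}=o(\rho_i).\tag{11}$$

*Step 2: the signal is paid for.* Some type takes action $H$. Indeed, $z_2>z_3$ by Step 1. If $H=1$, then $p(\rho_1^\circ)>p(\rho_2^\circ)$, and so also $z_1>z_2$.

Write that type's payments on failure, success and the signal as $f$, $f+\beta\Lambda$ and $f+\sigma\Lambda$. His vector pays
$$T_H=f+\beta R^H+\sigma=P_H,\qquad T_L=f+\beta R^L\le P_L$$
for actions $H$ and $L$. With $\theta=R^H/R^L$,
$$\sigma=T_H-\theta T_L+(\theta-1)f\ \ge\ D-O(\eta).$$
For $\theta<1$ this uses $f\le O(\eta)$. The case $\theta>1$ arises only under limited liability, where $f\ge0$.

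The same vector pays the gaming action at an edge level $i$ the amount
$$b_iT_H-(b_i-1)f+\omega_i\sigma\ \ge\ b_i\big(Q_H-O(\eta)\big)+\omega_i\big(D-O(\eta)\big)=(1-O(\eta))R^i .$$
By Lemma 4.3(2) and (11), there is a rational constant $\eta'=O(\eta)$ such that $s_i\ge1-\eta'$ at every edge level.

*Step 3: honest actions are expensive.* Suppose that some type takes the honest action for endpoint $v$ at an edge level $i$. Let $j>i$ be the level of $v$. Write his payments on failure and on $v$ as $f'\le1$ and $f'+\beta'\Lambda$. Then $P_i=f'+\beta'R^i$, and
$$P_j\ge f'+\beta'R^j\ge(R^j/R^i)(P_i-1).$$
By (11), $s_j\ge1-2\eta'$.

Let $S$ be the set of vertices whose level has $s_j<1-2\eta'$, and let $E(S)$ be the set of edges inside $S$. At the level $i$ of an edge in $E(S)$, every type takes the gaming action. For small $\eta$, these types have probability
$$G(z_i)-G(z_{i+1})\ge A_0\rho_i^k/2.$$
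Each falls short of the nominal reward by $R^i/2\ge w\rho_i^{-k}/2$. So each such edge adds at least $A_0w/4$ to $\mathrm{Loss}$. With (9), this gives
$$\text{revenue}\le\Pi_0+w\big(Z+O(\eta)M\big),\qquad Z=A_1|S|-\tfrac{A_0}4|E(S)|.\tag{12}$$

Keep each vertex of $S$ with probability $\lambda=A_0/(4A_1)$, and delete an endpoint of each surviving edge. This shows that $\iota\ge\lambda|S|-\lambda^2|E(S)|$, that is, $Z\le\kappa_1\iota$.

**Conclusion.** Choose $\varepsilon$ with $\varepsilon(\Pi_0+A_1w_0)\le\eta w_0$, so that $\varepsilon\,\mathrm{OPT}\le\eta wM$. Fix a rational $\hat\Pi_0$ within $\eta w_0$ of $\Pi_0$.

If $X$ is a $(1-\varepsilon)$-approximation of $\mathrm{OPT}$, then by (10) and (12) the number $(X-\hat\Pi_0)/w$ lies in
$$\big[\kappa_0\iota-O(\eta)M,\ \kappa_1\iota+O(\eta)M\big].$$
If instead we are given a $(1-\varepsilon)$-optimal finite menu, we compute its thresholds and then $Z$, which lies in the same interval.

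Since $M\le(d+1)^2\iota$, a small enough constant $\eta$ places this interval inside $[\kappa_0\iota/2,\,2\kappa_1\iota]$. This estimates $\iota$ within the factor $4\kappa_1/\kappa_0$, which is NP-hard.

The completeness step used one payment vector, so the result also holds under that restriction. Appendix B treats full rank. ∎

## 5 Conclusion

We have identified the priors for which Myerson's theory survives hidden action. With unlimited liability, geometric concavity gives an explicit optimal contract, an optimal mechanism for every team, and a reduction to algorithm design. Limited liability requires a constant share. For priors with a polynomial lower tail, every remaining case is APX-hard.

Three questions remain. Our black-box reduction is $\varepsilon$-BIC, and we do not know whether it can be made exact. Our hardness proof does not cover thinner lower tails, such as the lognormal, or supports bounded away from zero. Finally, it does not determine the best approximation ratio for a given prior.

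## A Proof of Lemma 3.2

As $\rho\to\infty$, we have $\Pi(\rho)/\rho\to1$. Since $\Pi(\rho)/\rho=(1-\alpha(\rho))G(p(\rho))$, it follows that $\alpha(\rho)\to0$ and $p(\rho)\to\bar c$. The share is positive, so it is not constant.

Suppose that $\varphi(c)/c$ is nondecreasing. Then $\varphi$ is continuous and strictly increasing, with $\varphi(0+)=0$. The derivative of $(\rho-z)G(z)$ is $g(z)(\rho-\varphi(z))$. So $p(\rho)=\varphi^{-1}(\rho)$ for $\rho<\sup\varphi$, and $p(\rho)=\bar c$ for all larger $\rho$. The share equals $p/\varphi(p)$ on the first range and $\bar c/\rho$ on the second. It is continuous and nonincreasing.

Conversely, suppose that $\alpha$ is nonincreasing. For $\rho<\rho'$ we have $p(\rho)\le p(\rho')\le(\rho'/\rho)\,p(\rho)$, so $p$ is continuous. Its limits at $0$ and $\infty$ are $0$ and $\bar c$. Hence every $c\in C$ equals $p(\rho)$ for some $\rho$, and the first-order condition gives $\varphi(c)=\rho$. Thus $c/\varphi(c)=\alpha(\rho)$, which is nonincreasing in $c$ because $p$ is monotone. ∎

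## B Two Refinements of the Hard Instances

**Full rank under limited liability.** Let $n$ be the number of non-null actions. Replace failure by $n$ outcomes of reward zero, one per action. Conditional on failing, an action produces its own outcome with probability $2/(n+1)$ and each other one with probability $1/(n+1)$.

Every non-null action fails with positive probability. The new block of $F$ is therefore a positive diagonal matrix times the sum of the identity and the all-ones matrix, which is invertible. So $F$ has full row rank.

Completeness is unchanged. For soundness, the action at level $0$ always fails and is paid at most $P_0$. Any other action produces each failure outcome with at most twice the probability that this action does. Since payments are nonnegative, failure outcomes contribute between $0$ and $2P_0=O(\eta)$ to the payment of every action. Steps 2 and 3 then apply to the payments on the remaining outcomes, with $f=f'=0$ and an additional error $O(\eta)$.

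**Distinct expected rewards.** The model of [2] also requires distinct expected rewards that increase with effort. In our instances, the only ties are between the null action and level $0$, and between the two honest actions of an edge. Exponentially small increases in the rewards of the failure and vertex outcomes remove these ties. They leave the set of IC contracts unchanged and alter every revenue by $o(w)$.
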